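\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Anisotropic cosmologies with time-domain supersymmetry in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Time-domain supersymmetry is known for scalar and electromagnetic waves that travel along a principal axis of an anisotropic Universe. We find all the conformal classes of analytic Bianchi I metrics, diagonal or not, in which it holds for every direction. For scalar fields, a conformal class contains superpartner Universes if and only if the metric is diagonalizable and its scale factors make $a^{-2},b^{-2},c^{-2}$ linearly dependent. Supercharges of any order are allowed, and a local one is constructed. For light, the two polarizations separate into superpartners if and only if the metric is diagonalizable with $a^2,b^2,c^2$ linearly dependent, or is conformal to an explicit exceptional triaxial metric. In that Universe, Maxwell's equations reduce to the massless scalar equation and are solved by hypergeometric functions. When either criterion fails, the corresponding supersymmetric directions form a set of measure zero.
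\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry relates the solutions of two different wave equations \cite{cooper}. Its time-domain version (T-SUSY) has been found for light in cosmology \cite{ah1}, in time-varying media \cite{garcia} and in relativistic quantum mechanics \cite{rel}. Asenjo and Hojman \cite{ah2} showed that a massless scalar field in a Universe with scale factors $(a,b,c)$ has a superpartner in the Universe $(1/a,1/b,c)$. They also showed that the two polarizations of light are superpartners within one Universe. Both results concern waves that travel along the $z$-axis.

A general field contains all directions, and anisotropy makes them inequivalent. The known scalar results that cover all directions are isotropic. They include the duality $a\to1/a$ \cite{bgv}, its interpretation as a Darboux transformation \cite{schmidt}, and continuous families of histories with equal particle production \cite{ageeva}. For light, Sagnotti and Zwiebach \cite{sz} used self-duality to reduce oblique propagation to one ordinary differential equation, and some axisymmetric models have been solved exactly \cite{bochner,delrio}. In general, however, the field components of an oblique wave are coupled \cite{bochner}. To our knowledge, the Universes in which the superpartners of Ref.~\cite{ah2} exist for all directions have not been identified.

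Here we identify them. In Sec.~II we show that the answer for scalar fields is a linear condition on the inverse spatial metric. In Sec.~III we show that the answer for light is the same condition on the spatial metric itself, together with one exceptional family. Section IV gives some physical consequences.

We consider the general Bianchi I metric
\begin{equation}
ds^2=-N(t)^2dt^2+h_{ij}(t)\,dx^idx^j ,
\label{metric}
\end{equation}
where $N>0$ and the positive definite matrix $h$ are real analytic on an open interval. No field equations are imposed. We say that $h$ \emph{moves in a pencil} if the matrices $h(t)$ span a space of dimension at most two. Such a space contains a positive definite matrix, so a constant change of coordinates diagonalizes all of it. Thus $h$ moves in a pencil exactly when it can be written as ${\rm diag}(a^2,b^2,c^2)$ with
\begin{equation}
r_1a^2+r_2b^2+r_3c^2=0
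\label{pencil}
\end{equation}
for constants $r_i$ that are not all zero. In the same way, $h^{-1}$ moves in a pencil exactly when $h$ is diagonalizable with
\begin{equation}
\frac{r_1}{a^2}+\frac{r_2}{b^2}+\frac{r_3}{c^2}=0 .
\label{dualpencil}
\end{equation}
Conformal factors always depend on time only. A set of directions is called \emph{negligible} if it has measure zero on the sphere.

\section{Scalar fields}

Consider $\Box\phi=U(t)\phi$. The massless minimally coupled field has $U=0$, and an analytic $U$ allows for a mass or a curvature coupling. For a mode $e^{ik\cdot x}$ define
\begin{equation}
G(t,k)=N^2h^{ij}k_ik_j ,\qquad M=\frac{\sqrt{\det h}}{N}.
\end{equation}
Then $\varphi=\sqrt M\,\phi$ satisfies
\begin{equation}
\ddot\varphi+\left[G(t,k)+V(t)\right]\varphi=0 ,
\label{mode}
\end{equation}
where the dot is $\partial_t$ and $V=N^2U-\partial_t^2\sqrt M/\sqrt M$. We also write $G$ for the matrix of the quadratic form. The metric is
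\begin{equation}
ds^2=M\sqrt{\det G}\left[-dt^2+(G^{-1})_{ij}dx^idx^j\right],
\label{recover}
\end{equation}
so $G$ fixes the conformal class and $M$ fixes the conformal factor.

Suppose first that $h^{-1}$ moves in a pencil. A change of time multiplies $G$ by a positive function, and we use it to make ${\rm tr}\,G$ constant. Then $G$ moves on a straight line,
\begin{equation}
G(t,k)=Y(k)-2w(t)X(k),
\label{line}
\end{equation}
where $X,Y$ are constant quadratic forms and $w$ is not constant. In the isotropic case $X=0$ and $w$ is arbitrary. Take the two Universes (\ref{recover}) with this $G$ and with
\begin{equation}
M_\mp=\exp\left(\pm2\int w\,dt\right).
\label{pair}
\end{equation}
For $U=0$ their potentials are $V_\mp=\mp\dot w-w^2$. Define
\begin{equation}
Q_\pm=\frac{d}{dt}\pm\left[w(t)+X(k)\right].
\label{Q}
\end{equation}
Since $Q_\pm Q_\mp=\partial_t^2\mp\dot w-w^2-2wX-X^2$, the two mode equations are
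\begin{equation}
Q_\pm Q_\mp\,\varphi_\mp=-\left[Y(k)+X(k)^2\right]\varphi_\mp .
\label{factor}
\end{equation}
The bracket does not depend on time. Hence $Q_\mp$ maps solutions $\varphi_\mp$ to solutions $\varphi_\pm$ for every $k$. With $k\to-i\nabla$, the supercharges (\ref{Q}) are local differential operators on spacetime.

Adding a constant to a superpotential is a classical device, used by Infeld and Hull \cite{infeld} and in Chandrasekhar's pairing of black hole perturbations \cite{chandra}. Here the constant is a quadratic form in the momentum, and the cross term $2wX$ is the anisotropy of the metric.

For example, $Y=|k|^2$ and $X=\epsilon(k_x^2+k_y^2)$ give
\begin{equation}
ds_\mp^2=M_\mp\left[(1-2\epsilon w)(dz^2-dt^2)+dx^2+dy^2\right]
\label{example}
\end{equation}
for any $w$ with $2\epsilon w<1$. Along the $z$-axis, the operators (\ref{Q}) become those of Ref.~\cite{ah2}. If instead $X$ has three distinct eigenvalues, the partners are triaxial.

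We now show that no other conformal class has superpartners, even in a much wider sense. Take two equations (\ref{mode}), with data $(G,V)$ and $(\tilde G,\tilde V)$. Both lapses are free, so any analytic identification of the two times is allowed. Write $k=\kappa n$ and $\lambda=\kappa^2$. We call the equations \emph{superpartners along $n$} if some differential operator in $t$, with coefficients smooth in $t$ and polynomial in $\lambda$, maps solutions of the first to solutions of the second for every $\kappa$. By Eq.~(\ref{mode}), such an operator acts on solutions as
\begin{equation}
\alpha(t,\lambda)\frac{d}{dt}+\beta(t,\lambda),
\end{equation}
with $\alpha,\beta$ polynomial in $\lambda$. We require $\alpha\not\equiv0$, which excludes a mere rescaling of the field. The definition includes supercharges of any order \cite{andrianov}, and it assumes nothing about their dependence on $n$.

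Put $\Pi=\lambda G(t,n)+V$ and $\delta=\tilde\Pi-\Pi$. Substituting $\alpha\dot\varphi+\beta\varphi$ in the second equation gives
\begin{align}
\ddot\alpha+2\dot\beta+\delta\alpha&=0,\label{int1}\\
\ddot\beta+\delta\beta&=2\Pi\dot\alpha+\dot\Pi\alpha .\label{int2}
\end{align}
Suppose that $\tilde G(t,n)\ne G(t,n)$ on some interval, so that $\delta$ has degree one in $\lambda$ there. By uniqueness for this linear system, $\alpha$ and $\beta$ cannot both vanish on the interval. Equation (\ref{int1}) then gives $\deg\beta\ge\deg\alpha+1$ and $\beta\ne0$. But then $\delta\beta$ has higher degree than every other term of Eq.~(\ref{int2}), which is impossible. Hence $\tilde G(t,n)=G(t,n)$.

From now on, assume that the equations are superpartners along a set of directions that is not negligible. The quadratic forms $G$ and $\tilde G$ must then coincide. The two Universes are therefore conformally related, and $\delta=\tilde V-V$ depends on $t$ only.

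If $G(t)$ is always proportional to one fixed form, Eq.~(\ref{dualpencil}) holds. Otherwise, continue the coefficients to a small complex disc $\Delta$, centered at a real time, on which $G$ is nondegenerate and $G,\dot G$ are linearly independent. We also arrange that $\delta$ has no zeros on $\Delta$, unless $\delta\equiv0$.

The next step is to continue the supercharge to complex directions. A countable union of negligible sets is negligible. So one bound $D$ on the degrees of $\alpha=\sum\alpha_j\lambda^j$ and $\beta=\sum\beta_j\lambda^j$ holds on a set of directions that is not negligible. With $\alpha_{-1}=0$, Eqs.~(\ref{int1}) and (\ref{int2}) become
\begin{equation}
\begin{split}
\ddot\alpha_j+2\dot\beta_j+\delta\alpha_j&=0,\\
\ddot\beta_j+\delta\beta_j-2V\dot\alpha_j-\dot V\alpha_j&=2G\dot\alpha_{j-1}+\dot G\alpha_{j-1},
\end{split}
\label{system}
\end{equation}
for $0\le j\le D$, together with the constraint
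\begin{equation}
2G\dot\alpha_D+\dot G\alpha_D=0 .
\label{constraint}
\end{equation}
If $\delta\equiv0$, then $\dot\alpha+2\beta$ is constant in time and can be removed by shifting $\beta$. In that case we add the constraints $\dot\alpha_j+2\beta_j=0$.

The system (\ref{system}) is linear and regular, with coefficients polynomial in $n$. Its solutions are holomorphic on $\Delta\times\mathbb C^3$ and linear in $4(D+1)$ initial values. The constraints, taken at all times, are linear equations for these values whose coefficients are entire in $n$. Their minors of size $4(D+1)$ vanish on a real set that does not have measure zero, and so vanish identically.

Choose a minor of the largest size that is not identically zero, and adjoin one more column. The cofactors form an entire vector of initial values, not identically zero, that satisfies all the constraints. (If all coefficients vanish, any nonzero constant vector will do.) We thus obtain a nonzero solution of the constrained system that is holomorphic on $\Delta\times\mathbb C^3$.

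Let $r$ be the largest index with $(\alpha_r,\beta_r)\not\equiv0$ for this solution. Then $2G\dot\alpha_r+\dot G\alpha_r=0$, so $G\alpha_r^2$ does not depend on time. The form $G$ is irreducible and does not divide $\dot G$, so there is a point $(t,n)$ with $G=0\ne\dot G$. By the implicit function theorem, $G(\cdot,n')$ has a zero in $\Delta$ for every $n'$ near $n$. Hence $\alpha_r\equiv0$.

Equations (\ref{system}) now give $\beta_r=p(n)\not\equiv0$. This violates the added constraints when $\delta\equiv0$, so that case does not occur. We are left with
\begin{equation}
2G\dot\alpha_{r-1}+\dot G\alpha_{r-1}=\delta(t)\,p(n),
\label{key}
\end{equation}
where $\delta$ has no zeros on $\Delta$.

Suppose that $G=\dot G=0$ at some $(t_0,n_0)$. Take a complex line $n_0+zv$ on which $p\not\equiv0$, and expand $(\alpha_{r-1},p)$ in powers of $z$. The first nonzero pair of coefficients, $(\alpha_*(t),p_*)$, satisfies Eq.~(\ref{key}) with $G=G(t,n_0)$. Setting $t=t_0$ gives $p_*=0$, and so $\alpha_*\not\equiv0$. Then $G\alpha_*^2$ is constant, and it vanishes at $t_0$. We have shown that
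\begin{equation}
G(t_0,n_0)=\dot G(t_0,n_0)=0\ \Longrightarrow\ G(\cdot,n_0)\equiv0 .
\label{base}
\end{equation}

For a diagonal metric this finishes the argument. The conditions $G=\dot G=0$ are two linear equations for $(n_x^2,n_y^2,n_z^2)$. They have a nonzero real solution $(r_1,r_2,r_3)$, and (\ref{base}) is Eq.~(\ref{dualpencil}).

In general, (\ref{base}) says that the smooth conic $\Gamma_t=\{G=0\}\subset\mathbb{CP}^2$ meets $\{\dot G=0\}$ only at the finitely many points common to all the $\Gamma_t$. Near each such point, and on a smaller disc, choose centered affine coordinates in which $G=\eta(t,x,y)[y-f(t,x)]$ with $\eta\ne0$. On $\Gamma_t$,
\begin{equation}
\dot G=-\eta\dot f,\qquad \ddot G=-2\dot\eta\dot f-\eta\ddot f .
\end{equation}
Let $x^l$ be the lowest power of $x$ in $\dot f$ whose coefficient is not identically zero, and pass to a disc on which that coefficient has no zeros. Since $\ddot f=O(x^l)$, the quotient $\ddot G/\dot G$ is regular on $\Gamma_t$ at this point.

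The quotient therefore has no poles on the compact curve $\Gamma_t$, and is constant on it. It follows that $\ddot G=s_1(t)\dot G+s_0(t)G$. This linear equation keeps $G$ in the span of its two initial values, and analyticity extends the conclusion to all times.

We have obtained the following classification. \emph{If $h^{-1}$ moves in a pencil, its conformal class contains the Universes (\ref{pair}), whose massless scalar fields are superpartners for all wave vectors. If it does not, a scalar field in any Universe of that conformal class, with any $U$, is the superpartner of a given second field along at most a negligible set of directions.}

The argument also shows that partners in all directions must be conformally related. In particular, the pair $(a,b,c)$, $(1/a,1/b,c)$ is supersymmetric only along a negligible set of directions, unless $a$ and $b$ are constant.

\section{Electromagnetic fields}

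Maxwell's equations are conformally invariant, so we set $N=1$ and take $\det h$ constant. For a wave vector $\kappa n\neq0$, choose linear coordinates with $z=n\cdot x$. The spatial metric becomes
\begin{equation}
\omega^{-2}dz^2+\gamma_{IJ}\theta^I\theta^J,\qquad \theta^I=dx^I+\xi^I(t)\,dz,
\end{equation}
where $I,J=1,2$ and $\omega^2=h^{ij}n_in_j$. The matrix $\gamma$ is the restriction of $h$ to the wavefronts. For a potential that depends on $t$ and $z$, the Lagrangian is
\begin{equation}
\frac{\sqrt{\det\gamma}}{2\omega}\left[\omega^2{\cal E}^2+\gamma^{IJ}\left(\dot A_I\dot A_J-\omega^2\partial_zA_I\partial_zA_J\right)\right],
\end{equation}
with ${\cal E}=\dot A_z-\partial_zA_t-\xi^I\dot A_I$. Varying $A_t$ gives $\partial_z{\cal E}=0$, so ${\cal E}=0$. The two gauge invariant components $A=(A_1,A_2)$ then obey
\begin{equation}
(KA')'+\kappa^2KA=0,\qquad K=\sqrt{\det\gamma}\;\gamma^{-1},
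\label{maxwell}
\end{equation}
where the prime is $d/d\tau$ and $d\tau=\omega\,dt$.

We factorize this equation in a nonrotating polarization basis, as in geometric optics \cite{fleury}. Write $h=\Theta^T\Theta$ with $\dot\Theta=\frac12\Theta h^{-1}\dot h$. Then $\sigma=\dot\Theta\Theta^{-1}$ is symmetric and traceless, and is the shear. The unit vector along the physical direction of propagation is $\nu=(\Theta^T)^{-1}n/\omega$.

Complete $\nu$ to an orthonormal basis $e_1,e_2,\nu$, and put $m=(e_1+ie_2)/\sqrt2$. We write $S_{m\nu}=m^TS\nu$, and so on. The basis is transported so that
\begin{equation}
\dot\omega=-\sigma_{\nu\nu}\omega,\quad
\dot\nu=-\sigma\nu+\sigma_{\nu\nu}\nu,\quad
\dot m=\sigma_{m\nu}\nu .
\label{transport}
\end{equation}
The first two equations follow from the definitions, and the third fixes the transport.

The map $\Theta$ takes the wavefront to the plane of $e_1,e_2$. Its $2\times2$ matrix $\Lambda$ satisfies $\gamma=\Lambda^T\Lambda$ and $\dot\Lambda=\sigma_\perp\Lambda$, where $(\sigma_\perp)_{IJ}=e_I^T\sigma e_J$. Let $E=|\det\Lambda|^{1/2}(\Lambda^T)^{-1}$, so that $K=E^TE$. Then $W=-E'E^{-1}$ is the traceless part of $\sigma_\perp/\omega$:
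\begin{equation}
W=\begin{pmatrix}{\rm Re}\,q&{\rm Im}\,q\\ {\rm Im}\,q&-{\rm Re}\,q\end{pmatrix},\qquad q=\frac{\sigma_{mm}}{\omega}.
\end{equation}
In terms of ${\cal A}=EA$, Eq.~(\ref{maxwell}) reads
\begin{equation}
\left(\frac{d}{d\tau}-W\right)\left(\frac{d}{d\tau}+W\right){\cal A}=-\kappa^2{\cal A}.
\label{matrix}
\end{equation}
This matrix factorization holds in every Bianchi I Universe. It expresses electric-magnetic duality \cite{deser}, and is a form of the reduction in Ref.~\cite{sz}. The question is when it splits into two superpartner polarizations.

We say that the polarizations \emph{separate along $n$} if a substitution ${\cal A}=T(\tau)\psi$ turns Eq.~(\ref{matrix}) into two uncoupled equations. The invertible matrix $T$ may be complex and may depend on time and on $n$, but not on $\kappa$.

Equation (\ref{matrix}) is ${\cal A}''+(\kappa^2-|q|^2+W'){\cal A}=0$. The coefficient of $\psi'$ shows that $T^{-1}T'$ must be diagonal, so $T$ is a constant matrix times a diagonal one. The coefficient of $\psi$ then shows that the matrices $W'(\tau)$ commute with each other. They are real, symmetric and traceless, so they are real multiples of one matrix. After a constant rotation of $e_1,e_2$,
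\begin{equation}
q=W_e(\tau)+i\mu ,
\label{affine}
\end{equation}
with $W_e$ real and $\mu$ a real constant. Conversely, Eq.~(\ref{affine}) gives, for the two components ${\cal A}_\pm$,
\begin{equation}
Q^e_\mp Q^e_\pm{\cal A}_\pm=-(\kappa^2-\mu^2){\cal A}_\pm,\quad Q^e_\pm=\frac{d}{d\tau}\pm W_e .
\label{witten}
\end{equation}
Thus the polarizations separate exactly when $q'$ stays on a fixed line through the origin of the complex plane, and they are then superpartners.

If $h$ moves in a pencil, so does its restriction $\gamma$ to any wavefront. Then $K$ is diagonal in a fixed basis, and Eq.~(\ref{witten}) holds in every direction with $\mu=0$.

To find all other cases, we compute two derivatives of $q$. Let $\langle\cdot\rangle$ denote the traceless part, and define
\begin{equation}
\begin{gathered}
F=\langle\dot\sigma-\sigma^2\rangle,\qquad B=\langle\dot\sigma+2\sigma^2\rangle,\\
C=\langle\dot F+4\sigma F+4F\sigma\rangle .
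\end{gathered}
\end{equation}
For symmetric traceless $S$ and $S'$, inserting $1=\nu\nu^T+m\bar m^T+\bar mm^T$ between the factors gives
\begin{equation}
\begin{split}
2S_{m\nu}S'_{m\nu}={}&(SS'+S'S)_{mm}\\
&+S_{mm}S'_{\nu\nu}+S'_{mm}S_{\nu\nu}.
\end{split}
\label{identity}
\end{equation}
From Eqs.~(\ref{transport}), $Z\equiv\omega^2q'=(\dot\sigma)_{mm}+2\sigma_{m\nu}^2+\sigma_{\nu\nu}\sigma_{mm}$. By Eq.~(\ref{identity}), this is
\begin{equation}
Z=F_{mm}+3\sigma_{m\nu}^2=B_{mm}+3\sigma_{\nu\nu}\sigma_{mm}.
\label{Z}
\end{equation}
Equations (\ref{transport}) also give
\begin{equation}
\frac{d}{dt}\sigma_{m\nu}=F_{m\nu}+2\sigma_{\nu\nu}\sigma_{m\nu}.
\label{zeta}
\end{equation}
Hence $\dot Z=(\dot F)_{mm}+8\sigma_{m\nu}F_{m\nu}+12\sigma_{\nu\nu}\sigma_{m\nu}^2$, and Eq.~(\ref{identity}) yields
\begin{equation}
Z_1\equiv\dot Z-4\sigma_{\nu\nu}Z=C_{mm}+4F_{\nu\nu}\sigma_{mm}.
\end{equation}
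Separation therefore requires
\begin{equation}
{\rm Im}\,(\bar ZZ_1)=0 .
\label{condition}
\end{equation}

Assume that the polarizations separate along a set of directions that is not negligible. At a fixed time, the left side of Eq.~(\ref{condition}) does not depend on the phase of $m$, and is an analytic function of $\nu$. It therefore vanishes on the whole sphere.

We first deduce that $\dot\sigma$ commutes with $\sigma$. Fix a time at which $\sigma\ne0$, and introduce
\begin{equation}
v(x,y)=\left(1-xy,\ i(1+xy),\ x+y\right).
\end{equation}
For $y=-1/\bar x$, the vector $\nu=v(x,y)/(x-y)$ is the stereographic parametrization of the sphere. The null vectors $m$ and $\bar m$ are proportional to $v(x,x)$ and $v(y,y)$, in an order that does not affect Eq.~(\ref{condition}). Write $S(x,y)=v^TSv$ and $S(x)=S(x,x)$. The quartic $S(x)$ determines a symmetric traceless $S$. The ratio $R=Z_1/Z$ is
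\begin{equation}
R(x,y)=\frac{4F(x,y)+(x-y)^2C(x)/\sigma(x)}{3\sigma(x,y)+(x-y)^2B(x)/\sigma(x)} .
\label{R}
\end{equation}
Equation (\ref{condition}) says that $R(x,y)=R(y,x)$ for $y=-1/\bar x$, and hence identically.

Write $R=R_1/R_2$ with coprime polynomials. They are symmetric, since two antisymmetric polynomials would share the factor $x-y$. By Eq.~(\ref{R}), the larger of their degrees in $y$ is $d=0$, $1$ or $2$.

If $d=0$, then $R$ is constant. Setting $y=x$ gives $F\propto\sigma$.

If $d=2$, the denominator in Eq.~(\ref{R}) equals $\eta(x)R_2(x,y)$ for a rational function $\eta$. In particular $R_2(x,x)\not\equiv0$. Exchanging $x$ with $y$ and subtracting, we get
\begin{equation}
(x-y)^2\left[\frac{B(x)}{\sigma(x)}-\frac{B(y)}{\sigma(y)}\right]=[\eta(x)-\eta(y)]R_2 .
\end{equation}
The left side vanishes to third order at $y=x$. So $\eta$ is constant, and $B\propto\sigma$.

If $d=1$, then $R$ is a nonconstant ratio of linear forms in $\nu$. These can be taken real because $R$ is real. From $Z_1R_2=ZR_1$ we see that $Z$ vanishes on the great circle $R_2=0$. Choose axes in which this circle is $\nu=(\cos\vartheta,\sin\vartheta,0)$, with unit tangent $s=d\nu/d\vartheta$. Equation (\ref{Z}) gives
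\begin{equation}
F_{33}-F_{ss}+2iF_{3s}+3(\sigma_{3\nu}+i\sigma_{s\nu})^2=0 .
\end{equation}
The function $\sigma_{s\nu}$ is a pure second harmonic in $\vartheta$, and only its square contains a fourth harmonic. Thus $\sigma_{s\nu}\equiv0$, which means $\sigma_{11}=\sigma_{22}$ and $\sigma_{12}=0$. A rotation about the third axis sets $\sigma_{23}=0$, so the second axis is an eigenvector of $\sigma$. The remaining terms give $F=F_{33}1+3\sigma_{13}^2\,{\rm diag}(0,1,0)$, which commutes with $\sigma$.

In all three cases $[\dot\sigma,\sigma]=0$. On an interval where the eigenvalues of $\sigma$ have constant multiplicities, this makes its eigenspaces constant. By analyticity, $\sigma$ is diagonal in fixed axes at all times. So $h$ is diagonal in suitable coordinates.

Traceless diagonal matrices form a plane. For two of them, ${\rm Im}(\overline{S_{mm}}S'_{mm})=\nu_1\nu_2\nu_3\,S\wedge S'$, where $\wedge$ is a suitably normalized area form on that plane. This follows from antisymmetry and from ${\rm Im}(\bar m_1^2m_2^2)=-\nu_1\nu_2\nu_3/2$. Equation (\ref{condition}) becomes
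\begin{equation}
B\wedge C+4F_{\nu\nu}\,B\wedge\sigma+3\sigma_{\nu\nu}\,\sigma\wedge C=0 .
\end{equation}
This holds for all unit $\nu$, and its traceless part is
\begin{equation}
4(B\wedge\sigma)F+3(\sigma\wedge C)\sigma=0 .
\label{plane}
\end{equation}

Suppose that $B\wedge\sigma\equiv0$. We have $\dot h=2\Theta^T\sigma\Theta$ and $\ddot h=2\Theta^T(\dot\sigma+2\sigma^2)\Theta$. So $\ddot h$ is a combination of $h$ and $\dot h$ wherever $\sigma\neq0$, and $h$ moves in a pencil.

Otherwise, Eq.~(\ref{plane}) gives $F=f\sigma$ on an interval where $B\wedge\sigma\ne0$. Put $\Sigma=\langle\sigma^2\rangle$. Then $\dot\sigma=f\sigma+\Sigma$, and
\begin{equation}
B=f\sigma+3\Sigma,\qquad C=(\dot f+f^2)\sigma+9f\Sigma .
\end{equation}
Equation (\ref{plane}) reduces to $(-12+27)f\,\sigma\wedge\Sigma=0$. Since $B\wedge\sigma=-3\sigma\wedge\Sigma\ne0$, we get $f=0$. The only remaining possibility is thus
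\begin{equation}
\dot\sigma=\langle\sigma^2\rangle .
\label{flow}
\end{equation}
This condition is also sufficient. When $F=0$, Eq.~(\ref{zeta}) shows that $\sigma_{m\nu}$ has constant phase. By Eq.~(\ref{Z}), so does $q'$, in every direction.

Equation (\ref{flow}) can be integrated. With $(\ell_1,\ell_2,\ell_3)=(1/a,1/b,1/c)$, the entries of $\dot\sigma-\sigma^2$ are $-\ddot\ell_i/\ell_i$. The equation therefore says that the three $\ell_i$ solve one linear equation $\ddot\ell=J(t)\ell$. If $h$ does not move in a pencil, no two of them are proportional.

Choose a positive solution $\rho$ that is proportional to none of the $\ell_i$, and set $du=dt/\rho^2$. Then $\ell_i\propto\rho\,(u-u_i)$, with distinct constants $u_i$. Since $\det h$ is constant, $\rho^3\propto1/P$, where
\begin{equation}
P=\det L,\qquad L={\rm diag}(u-u_1,u-u_2,u-u_3).
\end{equation}
Up to a conformal factor and constant rescalings of the coordinates, the metric is
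\begin{equation}
ds^2=-\frac{du^2}{P^2}+\sum_{i=1}^3\frac{(dx^i)^2}{(u-u_i)^2},
\label{exceptional}
\end{equation}
on an interval where $P\ne0$. Reversing these steps shows that every such metric satisfies Eq.~(\ref{flow}) after conformal rescaling. It does not satisfy Eq.~(\ref{pencil}), because the functions $(u-u_i)^{-2}$ are linearly independent.

This completes the classification for light. \emph{The polarizations separate into superpartners in every direction if and only if $h$ moves in a pencil or the metric is conformal to (\ref{exceptional}). In every other Bianchi I Universe they separate only along a negligible set of directions.}

The exceptional Universe can be solved exactly. It is equivalent to a medium with permittivity and permeability both equal to $L^2$ \cite{plebanski}. A Fourier mode of $\Psi={\bf D}+i{\bf B}$ therefore obeys
\begin{equation}
\partial_u\Psi=k\times L^{-2}\Psi,\qquad k\cdot\Psi=0 .
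\end{equation}
Define $\chi=P\,k\cdot L^{-1}\Psi$ and the constant vector $j=k\times Lk$. We use $\partial_u(PL^{-1})={\rm tr}\,L-L$ and the identity $Lv_1\times Lv_2=PL^{-1}(v_1\times v_2)$. They give
\begin{align}
\partial_u\chi&=(L^{-1}j-Lk)\cdot\Psi,\label{chi1}\\
\partial_u^2\chi&=P^{-1}j\cdot(Lk\times L^{-1}\Psi),
\end{align}
where two terms $\pm j\cdot L^{-2}\Psi$ have canceled in the second line. Expanding the last product and using $k\cdot\Psi=0$, we find
\begin{equation}
\partial_u^2\chi+\frac{|Lk|^2}{P^2}\,\chi=0 .
\label{debye}
\end{equation}
The metric (\ref{exceptional}) has $M=1$ and $G=|Lk|^2/P^2$. So Eq.~(\ref{debye}) is the massless scalar equation in the same Universe.

The field $\Psi$ is recovered from $k\cdot\Psi=0$, the definition of $\chi$ and Eq.~(\ref{chi1}). These three linear equations have determinant $j\cdot L^2k-|j|^2$, which is constant in $u$ and nonzero for almost every $k$. Finally, Eq.~(\ref{debye}) has regular singular points at the $u_i$, and its coefficient is $O(u^{-4})$ at infinity. A M\"obius transformation sending the $u_i$ to $0,1,\infty$ turns it into the normal form of the hypergeometric equation. The exponents at $u_i$ are
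\begin{equation}
\frac12\pm\left[\frac14-\frac{|Lk|^2}{(\partial_uP)^2}\right]^{1/2}_{u=u_i}.
\end{equation}

\section{Discussion}

Every diagonal metric has the T-SUSY of Ref.~\cite{ah2} along its axes, but supersymmetry in all directions restricts the geometry. In the variables of Sec.~III, and wherever $\sigma\ne0$, the restrictions are
\begin{equation}
\begin{aligned}
\langle\dot\sigma-2\sigma^2\rangle&\propto\sigma&&\text{for Eq.~(\ref{dualpencil})},\\
\langle\dot\sigma+2\sigma^2\rangle&\propto\sigma&&\text{for Eq.~(\ref{pencil})},\\
\langle\dot\sigma-\sigma^2\rangle&=0&&\text{for Eq.~(\ref{exceptional})}.
\end{aligned}
\end{equation}
The first line follows by differentiating $h^{-1}$ twice. Einstein's equations with isotropic pressure, with or without a cosmological constant, give $\dot\sigma\propto\sigma$. Each line then forces $\langle\sigma^2\rangle\propto\sigma$, so $\sigma$ has a repeated eigenvalue and the Universe is axisymmetric. Conversely, axisymmetric metrics satisfy both pencil conditions. In general relativity, therefore, a triaxial Universe can be supersymmetric in all directions only if it has anisotropic stress. In particular, triaxial Kasner Universes are excluded for both fields.

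The scalar supercharge has a consequence for particle creation. Take the pair (\ref{example}) with $w$ decaying rapidly as $t\to\pm\infty$. A mode equal to $e^{-i|k|t}$ in the past becomes $\alpha_k e^{-i|k|t}+\beta_k e^{i|k|t}$ in the future. In both limits $Q_-$ multiplies $e^{\mp i|k|t}$ by $-(X\pm i|k|)$. The Bogoliubov coefficients of the two Universes are thus related by
\begin{equation}
\alpha_k^+=\alpha_k^-,\qquad \beta_k^+=\frac{X(k)-i|k|}{X(k)+i|k|}\,\beta_k^- .
\end{equation}
The two anisotropic Universes create the same number of particles with every momentum. For $M_-=1+e^{-t^2}$ and small $\epsilon$, the transverse directions expand and recontract in one of them, and do the opposite in the other. At $\epsilon=0$ this is the isotropic duality of Refs.~\cite{bgv,schmidt}.

The same argument applies to Eq.~(\ref{witten}) with $\mu=0$, when $W_e$ decays rapidly as $\tau\to\pm\infty$. The two polarizations then have equal transmitted amplitudes and opposite reflected amplitudes. This qualifies the rotation of polarization proposed in Ref.~\cite{ah2}: once the anisotropic epoch has ended, the forward wave has its original polarization, and the change is carried by the reflected wave.

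Two questions remain open. For scalar fields we have classified the conformal classes that contain superpartners, but we have not listed every pair of conformal factors within each class. Also, the necessity arguments use analyticity in time. The constructions need only smoothness, and we have not treated smooth metrics that join epochs of different types.

\end{document}
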